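\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\li}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rv}{\mathfrak{r}}
\newcommand{\sv}{\mathfrak{s}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Crossing Formula via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Crossing Formula of Genz, Koshevoy and Schumann computes the Kashiwara operators on the Lusztig data of an arbitrary reduced word in type $A$. We give a short proof of this formula and of the accompanying description of the Reineke vectors. We replace a crossing by a height function on the vertices of a rhombic tiling. The index of the Kashiwara operator then enters only through the boundary values, and the formula comes down to one computation in a hexagon.
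\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\mathfrak{g}=\mathfrak{sl}_n(\mathbb{C})$ and let $N$ be the number of its positive roots. Every reduced word $\ii$ for the longest element of the Weyl group yields a parametrization of the canonical basis \cite{Lu} by vectors in $\N^N$, the Lusztig data. When $\ii$ begins with $a$, the Kashiwara operator $f_a$ raises the first coordinate by one. For other words one has to conjugate this rule by a chain of piecewise linear maps, one for each braid move.

Genz, Koshevoy and Schumann \cite{GKS} found a closed form for the result. They consider a poset $(\Gamma_a,\preceq)$ of paths in the rhombic tiling of $\ii$, called $a$-crossings, and a subset $\R_a$ of Reineke crossings defined by a local condition. Each crossing $\gamma$ has a vector $\rv\gamma\in\Z^N$ and a linear form $\sv\gamma$ on $\Z^N$. We recall the definitions in Section \ref{sec:poset}. The purpose of this paper is a simpler proof of their main result \cite[Theorems 0.1, 2.13 and 2.15]{GKS}.

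\begin{thm}[Crossing Formula (Theorems \ref{thm:main} and \ref{thm:vectors})]
Let $x$ be a Lusztig datum. Among the $a$-crossings which maximize $(\sv\gamma)(x)$ there is a $\preceq$-greatest one, $\gamma^x$, and
\[
f_ax=x+\rv\gamma^x,\qquad \varepsilon_a(x)=(\sv\gamma^x)(x).
\]
The crossings which occur as $\gamma^x$ for some $x$ are exactly the Reineke crossings.
\end{thm}

Formulas of this kind go back to Reineke \cite{Rei}, who treated words adapted to certain quivers. Bracketing rules for another class of words are given in \cite{SST}. For arbitrary words, the only proof of the Crossing Formula that we know is the one in \cite{GKS}. It is an induction on the size of a region of the tiling, the $a$-comb. One finds a flip which shrinks the comb, divides the crossings into six classes, relates the two posets of crossings by a Cartesian diagram of lattices, and follows the classes through the flip for each of three positions of $a$. A second induction with its own cases shows that every Reineke crossing occurs.

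We also use flips, since the crystal structure is defined by them, but we do not follow paths through them. In Section \ref{sec:height} we replace $\gamma$ by the function
\[
h(S)=\#(S\cap\{1,\dots,a\})-\chi(S)
\]
on the vertices $S$ of the tiling, where $\chi$ is the indicator function of the region cut off by $\gamma$. The local conditions on $h$ do not involve $a$. The vector $\rv\gamma$ becomes a second difference of $h$, and Reineke's condition says that $h$ weakly decreases from left to right. Taking running minima then shows directly that $\gamma^x$ exists and lies in $\R_a$. In Section \ref{sec:flip} we examine an arbitrary flip. It replaces one vertex, and the best height at that vertex is found by minimizing a linear function on an interval. In Section \ref{sec:formula} we deduce the formula and determine the Reineke vectors, the latter without any use of flips.

Several ingredients have earlier sources. Reineke crossings are the rigorous paths of Gleizer and Postnikov \cite{GP}, who studied minima over such paths under braid moves. The regions enclosed by these paths were used by Bossinger and Fourier \cite{BF}. Height functions, and their pointwise minima and maxima, are standard in the theory of tilings \cite{Th,Pr}. Our monotone height functions encode the path families of \cite{BFZ} and the $\ii$-trails of \cite{BZ}, where a formula for $\varepsilon_a$ already appears (see Remark \ref{rem:trails}). We use no result of these papers, nor any lemma of \cite{GKS}. All that we need is the standard material of Section \ref{sec:prelim}.

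\section{Tilings and Lusztig data}\label{sec:prelim}

\subsection{Notation}
We write $\N=\{0,1,2,\dots\}$, $[j]=\{1,\dots,j\}$ and $N=n(n-1)/2$, where $n\ge2$. The positive roots are $\epsilon_s-\epsilon_t$ for $1\le s<t\le n$, and the simple roots are $\alpha_a=\epsilon_a-\epsilon_{a+1}$. Let $\sigma_i\in\mathfrak{S}_n$ exchange $i$ and $i+1$. A \emph{reduced word} is a sequence $\ii=(i_1,\dots,i_N)$ such that $\sigma_{i_1}\cdots\sigma_{i_N}$ is the longest element $w_0$. Any two reduced words are connected by commutation moves and braid moves, and every $a\in[n-1]$ is the first letter of some reduced word.

\subsection{The tiling of a reduced word}
Place a regular $2n$-gon with its lowest vertex at the origin and the opposite vertex vertically above it. Let $\xi_1,\dots,\xi_n$ be the edge vectors of its left boundary, from bottom to top. We draw a subset $S\subseteq[n]$ at the point $\sum_{s\in S}\xi_s$.

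For a reduced word $\ii$ and $0\le k\le N$ put $v_k=\sigma_{i_1}\cdots\sigma_{i_k}$. The \emph{border} $\B_k$ is the broken line with vertices $\emptyset,v_k[1],\dots,v_k[n]$. Thus $\B_0$ is the left boundary and $\B_N$ is the right boundary. The borders $\B_{k-1}$ and $\B_k$ differ in one vertex and enclose a rhombus $T_k$, called a \emph{tile}. Its bottom, left, right and top vertices have the form
\[
u=S,\qquad \ell=S\cup\{s\},\qquad r=S\cup\{t\},\qquad o=S\cup\{s,t\}\qquad(s<t).
\]
We denote this tile by $[s,t]$ or $[t,s]$. Each pair $s<t$ occurs once, so tiles correspond to positive roots. By \cite[Theorem 2.2]{El}, the tiles $T_1,\dots,T_N$ form a tiling $\T=\T_\ii$ of the polygon, and every tiling by rhombi with the side length of the polygon arises in this way. If $h$ is a function on the vertices and the tile is understood, we write $h_u,h_\ell,h_r,h_o$ for its four values.

The vertices of a given cardinality form a \emph{row}. The successive borders list each row from left to right, and consecutive members of a row are the vertices $\ell$ and $r$ of a tile. An edge $\{S,S\cup\{s\}\}$ has \emph{label} $s$. The tiles with an edge labelled $s$ form the \emph{strip} $\li^s$, which joins the left boundary to the right one across the edges labelled $s$. The index $k$ of $T_k$ increases along every strip from left to right.

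A commutation move does not change the tiling. A braid move changes it by a \emph{flip}, which retiles a hexagon with edge labels $s_1<s_2<s_3$ as follows.
\begin{equation}\label{eq:hexagon}
\begin{tikzpicture}[baseline=1cm,font=\small]
\draw (0,0) node[below]{$\emptyset$} -- (-0.87,0.5) node[left]{$1$} -- (-0.87,1.5) node[left]{$12$} -- (0,2) node[above]{$123$} -- (0.87,1.5) node[right]{$23$} -- (0.87,0.5) node[right]{$3$} -- cycle;
\draw (0,0) -- (0,1) node[above]{$2$};
\draw (-0.87,1.5) -- (0,1) -- (0.87,1.5);
\node at (-2,1) {$\T$};
\node at (2.25,1) {$\longleftrightarrow$};
\begin{scope}[xshift=4.5cm]
\draw (0,0) node[below]{$\emptyset$} -- (-0.87,0.5) node[left]{$1$} -- (-0.87,1.5) node[left]{$12$} -- (0,2) node[above]{$123$} -- (0.87,1.5) node[right]{$23$} -- (0.87,0.5) node[right]{$3$} -- cycle;
\draw (0,2) -- (0,1) node[below]{$13$};
\draw (-0.87,0.5) -- (0,1) -- (0.87,0.5);
\node at (2,1) {$\T'$};
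\end{scope}
\end{tikzpicture}
\end{equation}
Here $I\subseteq\{1,2,3\}$ stands for the vertex $S\cup\{s_i\mid i\in I\}$, where $S$ is the lowest vertex of the hexagon.

\subsection{The crystal structure on Lusztig data}
We regard a Lusztig datum for $\ii$ as a vector $x\in\N^{\T}$. For a flip \eqref{eq:hexagon}, Lusztig's transition map $\phi:\Z^{\T}\to\Z^{\T'}$ changes the coordinates at $[s_1,s_2]$, $[s_1,s_3]$, $[s_2,s_3]$ by
\begin{equation}\label{eq:phi}
(p,z,q)\longmapsto(p+z-m,\ m,\ q+z-m),\qquad m=\min(p,q),
\end{equation}
and keeps the other coordinates. In other words, it preserves the sum of the first two and the sum of the last two entries, and the new middle entry is the minimum of the old outer ones. The inverse is given by the same formula, so $\phi$ maps $\N^\T$ bijectively to $\N^{\T'}$. It preserves the weight $\sum_{s<t}x_{[s,t]}(\epsilon_s-\epsilon_t)$.

The maps $f_a:\N^\T\to\N^\T$ and $\varepsilon_a:\N^\T\to\N$ of the crystal $B(\infty)$ depend only on the tiling and are determined by two rules (see \cite{Lu,Lu93}), which also serve as the definition in \cite[Section 1.4]{GKS}.
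\begin{itemize}
\item[(C1)] If $i_1=a$, then $\varepsilon_a(x)=x_{[a,a+1]}$, and $f_a$ adds $1$ to this coordinate and keeps the others.
\item[(C2)] For every flip, $f_a\circ\phi=\phi\circ f_a$ and $\varepsilon_a\circ\phi=\varepsilon_a$.
\end{itemize}

\section{Crossing Formula}

We fix $a\in[n-1]$. Section \ref{sec:poset} recalls the objects in the formula. Sections \ref{sec:height} and \ref{sec:flip} contain three lemmas, from which the formula follows in Section \ref{sec:formula}.

\subsection{Crossings and their order}\label{sec:poset}
Orient $\li^s$ from left to right if $s\le a$, and from right to left if $s>a$. The oriented strips then start at $n$ consecutive boundary edges. Rotate the polygon so that these edges form the left boundary. The rotated tiling again comes from a reduced word, so the tiles have a numbering which increases along every oriented strip. In particular, \emph{there are no oriented cycles of tiles}.

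An \emph{$a$-crossing} is a path $\gamma$ of tiles which enters the polygon through the left boundary edge labelled $a$, moves along oriented strips, and leaves through the left boundary edge labelled $a+1$. (In \cite{GKS} a path along the oriented strips is called $a$-ascending. See \cite[Section 3.1]{GKS2} for the formulation by orientations.) At each of its tiles $\gamma$ either goes \emph{straight} or \emph{turns} to the other strip. The set $\Gamma_a$ of $a$-crossings is finite, and it contains the path which turns only at $[a,a+1]$.

Going straight through $[s,t]$ along $\li^s$ is \emph{forbidden} if $s<t\le a$ or $a<t<s$. The crossings without forbidden passages are the \emph{Reineke crossings}. They form the set $\R_a$.

A tile $[s,t]$ is \emph{mixed} if $s\le a<t$. For $\gamma\in\Gamma_a$ put
\begin{align*}
(\rv\gamma)_T&=\begin{cases}\sgn(t-s)&\text{if $\gamma$ turns at $T$ from $\li^s$ to $\li^t$,}\\0&\text{if $\gamma$ does not turn at $T$,}\end{cases}\\
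(\sv\gamma)(x)&=\sum_{\substack{T\in\gamma\\T\text{ mixed}}}x_T\ -\sum_{\substack{\gamma\text{ straight at }T\\T\text{ not mixed}}}x_T.
\end{align*}

Draw $\gamma$ as a simple curve through the centres of its tiles and the midpoints of the edges it crosses. It cuts the polygon into two parts. The part on its left-hand side contains $[a]$ and no other boundary vertex. Let $\mathring\gamma$ be the set of tiles lying entirely in this part, and let $\overline\gamma$ consist of $\mathring\gamma$ and the tiles of $\gamma$. Define
\[
\gamma\preceq\lambda\quad:\Longleftrightarrow\quad\overline\gamma\subseteq\overline\lambda\ \text{ and }\ \mathring\gamma\subseteq\mathring\lambda.
\]
This is a partial order, because $\gamma$ is recovered by listing $\overline\gamma\setminus\mathring\gamma$ according to the numbering above.

\subsection{Height functions}\label{sec:height}
For a vertex $S$ put $c(S)=\#(S\cap[a])$.

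\begin{defi}
A \emph{height function} is an integer valued function $h$ on the vertices of $\T$ such that
\begin{itemize}
\item[(H1)] $h(S\cup\{s\})-h(S)\in\{0,1\}$ for every edge $\{S,S\cup\{s\}\}$;
\item[(H2)] $h([a])=a-1$, and $h=c$ at all other boundary vertices.
\end{itemize}
It is \emph{monotone} if $h_\ell\ge h_r$ at every tile. For $x\in\N^\T$ we define the \emph{cost} $E_x(h)$ and the vector $\partial h\in\Z^\T$ by
\[
E_x(h)=\sum_{T\in\T}x_T\,|h_\ell-h_r|,\qquad(\partial h)_T=h_u+h_o-h_\ell-h_r.
\]
\end{defi}

We order height functions pointwise. Let $|x|_a$ be the sum of $x_T$ over the mixed tiles. This is the coefficient of $\alpha_a$ in the weight of $x$, so it is preserved by $\phi$. For $\gamma\in\Gamma_a$ let $\chi^\gamma$ be the indicator function of the set of vertices on the left-hand side of $\gamma$.

\begin{lem}\label{lem:dict}
The map $\gamma\mapsto h^\gamma:=c-\chi^\gamma$ is a bijection from $\Gamma_a$ to the set of height functions. Moreover:
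\begin{enumerate}
\item if $h^\lambda\le h^\gamma$, then $\gamma\preceq\lambda$;
\item $\rv\gamma=\partial h^\gamma$;
\item $(\sv\gamma)(x)=|x|_a-E_x(h^\gamma)$;
\item $\gamma\in\R_a$ if and only if $h^\gamma$ is monotone.
\end{enumerate}
\end{lem}

\begin{proof}
When we cross an edge $\{S,S\cup\{s\}\}$ along its oriented strip, the endpoint on our left is $S\cup\{s\}$ if $s\le a$, and $S$ if $s>a$. Define the \emph{drop} of a function $\chi$ at this edge as its value on our left minus its value on our right. Then $c-\chi$ is a height function if and only if all drops of $\chi$ are $0$ or $1$ and $\chi$ restricts on the boundary to the indicator function of the vertex $[a]$. This holds for $\chi^\gamma$, whose drop is $1$ at the edges crossed by $\gamma$ and $0$ elsewhere.

Conversely, given such a $\chi$, mark the edges with drop $1$. The increments of $\chi$ around a tile sum to zero, so as many marked edges lead into the tile as out of it. On the boundary exactly the two edges at $[a]$ are marked. Hence the marked edges split into one crossing $\gamma$ and some oriented cycles. There are no such cycles, so $\gamma$ is unique and $\chi=\chi^\gamma$. This proves bijectivity.

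A tile lies in $\overline\gamma$ if and only if $\chi^\gamma=1$ at one of its vertices, and in $\mathring\gamma$ if and only if $\chi^\gamma=1$ at all four. This gives (1).

Now write $h=h^\gamma$ and $\chi=\chi^\gamma$, and fix $T=[s,t]$ with $s<t$. Since $c_u+c_o=c_\ell+c_r$, we have $(\partial h)_T=(\chi_\ell-\chi_u)-(\chi_o-\chi_r)$. For either orientation of $\li^s$, this is the drop where $\li^s$ enters $T$ minus the drop where it leaves $T$. So it is $1$ if $\gamma$ turns from $\li^s$ to $\li^t$, it is $-1$ for the opposite turn, and it is $0$ otherwise. This gives (2).

The difference $c_\ell-c_r$ is $1$ if $T$ is mixed and $0$ otherwise. If $T\notin\gamma$, then $\chi_\ell=\chi_r$. If $T\in\gamma$ is mixed, then $\gamma$ enters through an edge at $u$ and leaves through an edge at $o$, so $\chi_\ell-\chi_r=1$. If $T\in\gamma$ is not mixed, then $\gamma$ joins an edge at $\ell$ and an edge at $r$. In this case a turn cuts off only $u$ or only $o$, so that $\chi_\ell=\chi_r$, whereas a straight passage separates $\ell$ from $r$. It has $\ell$ on its left exactly if it follows $\li^s$ with $s<t\le a$ or $\li^t$ with $a<s<t$, that is, if it is forbidden. Altogether,
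\[
h_\ell-h_r=\begin{cases}
1&\text{if $T$ is mixed and $T\notin\gamma$,}\\
1&\text{if $T$ is not mixed and $\gamma$ has an allowed straight passage at $T$,}\\
-1&\text{if $\gamma$ has a forbidden passage at $T$,}\\
0&\text{otherwise.}
\end{cases}
\]
This gives (3) and (4).
\end{proof}

\begin{ex}
Take the running example of \cite{GKS}: $\ii=(2,1,2,3,4,3,2,1,3,2)$, $a=3$, and $\gamma$ follows $\li^3,\li^1,\li^2,\li^4$ in turn. Omitting braces, the vertices on its left are $123$, $13$, $23$ and $235$. The rows of cardinality $4,3,2,1$ and the values of $h^\gamma$ on them are
\[
\begin{array}{l@{\qquad\qquad}l}
1234,\ 2345&3,\ 2\\
123,\ 234,\ 235,\ 345&2,\ 2,\ 1,\ 1\\
12,\ 13,\ 23,\ 35,\ 45&2,\ 1,\ 1,\ 1,\ 0\\
1,\ 3,\ 5&1,\ 1,\ 0.
\end{array}
\]
So $h^\gamma$ is monotone, with cost $x_{[1,5]}+x_{[4,5]}+x_{[2,3]}+x_{[3,4]}+x_{[3,5]}$. Subtracting this from $|x|_3$ gives $(\sv\gamma)(x)=x_{[1,4]}+x_{[2,4]}+x_{[2,5]}-x_{[2,3]}-x_{[4,5]}$.
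\end{ex}

\begin{lem}\label{lem:least}
Let $x\in\N^\T$. Among the height functions which minimize $E_x$ there is a least one, $h^x$, and it is monotone.
\end{lem}

\begin{proof}
For a height function $h$ let $\bar h(S)$ be the minimum of $h$ over $S$ and the vertices preceding $S$ in its row. Thus
\[
\bar h(v_k[j])=\min_{k'\le k}h(v_{k'}[j]).
\]
Along each border $h$ climbs from $0$ to $a$ in $n$ steps of size $0$ or $1$. A pointwise minimum of such sequences is again such a sequence, and every edge lies on a border, so $\bar h$ satisfies (H1). The term of index $j$ in any such sequence is at least $\max(0,a-n+j)$, which is the value of $h$ at the vertex $v_N[j]$ of the right boundary. So $\bar h=h$ on $\B_N$ as well as on $\B_0$, and (H2) holds. At each tile we have $\bar h_r=\min(\bar h_\ell,h_r)$, whence
\[
0\le\bar h_\ell-\bar h_r=\max(0,\bar h_\ell-h_r)\le|h_\ell-h_r|.
\]
Therefore $\bar h$ is a monotone height function with $\bar h\le h$ and $E_x(\bar h)\le E_x(h)$. In particular, every minimizer lies above a monotone minimizer.

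If $h$ and $h'$ are monotone height functions, then so are $\min(h,h')$ and $\max(h,h')$. On monotone functions $E_x$ is given by a linear form, so
\[
E_x(\min(h,h'))+E_x(\max(h,h'))=E_x(h)+E_x(h').
\]
Hence the minimum of two monotone minimizers is again one. The minimum of all the finitely many monotone minimizers is the required $h^x$.
\end{proof}

\subsection{Behaviour under flips}\label{sec:flip}
The index $a$ appears only in the boundary condition (H2), which a flip does not affect. One computation therefore covers all flips.

\begin{lem}\label{lem:flip}
Let $\T$ and $\T'$ be as in \eqref{eq:hexagon}, let $x\in\N^\T$ and $y=\phi(x)$. Then
\[
E_x(h^x)=E_y(h^y)\qquad\text{and}\qquad\phi(x+\partial h^x)=y+\partial h^y.
\]
\end{lem}

\begin{proof}
Let $g$ be an integer valued function on the common vertices of $\T$ and $\T'$ which satisfies (H2), satisfies (H1) on the common edges, and is monotone at the common tiles. We compare the extensions of $g$ to the two tilings.

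\smallskip
\emph{Step 1: the possible extensions.} The six outer edges of the hexagon give
\begin{equation}\label{eq:outer}
\begin{aligned}
g_1,\,g_3&\in\{g_\emptyset,\,g_\emptyset+1\},\qquad& g_{12}-g_1&\in\{0,1\},\\
g_{12},\,g_{23}&\in\{g_{123}-1,\,g_{123}\},\qquad& g_{23}-g_3&\in\{0,1\}.
\end{aligned}
\end{equation}
Put
\[
\begin{aligned}
A&=\max(g_3,g_{12}-1),\qquad&B&=\min(g_1,g_{23}),\\
C&=\max(g_1,g_{23}),\qquad&D&=\min(g_3+1,g_{12}).
\end{aligned}
\]
An integer $g_2$ extends $g$ to a monotone height function on $\T$ if and only if
\[
g_{23}\le g_{12}\quad\text{and}\quad A\le g_2\le B.
\]
Indeed, these inequalities are required, and together with \eqref{eq:outer} they imply the remaining requirements $g_\emptyset\le g_2\le g_\emptyset+1$ and $g_{23}-1\le g_2\le g_{12}$. Likewise, an integer $g_{13}$ extends $g$ to a monotone height function on $\T'$ if and only if
\[
g_3\le g_1\quad\text{and}\quad C\le g_{13}\le D,
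\]
the implied requirements being $g_{123}-1\le g_{13}\le g_{123}$ and $g_3\le g_{13}\le g_1+1$.

By \eqref{eq:outer}, the inequality $A\le B$ is equivalent to $g_3\le g_1$, and $C\le D$ is equivalent to $g_{23}\le g_{12}$. So $g$ has a monotone extension to $\T$ if and only if it has one to $\T'$. Assume that it does. Then
\[
A\le B\le C\le D\le A+1,
\]
so one of $B-A$ and $D-C$ is $0$ and the other is $0$ or $1$. Consequently the numbers $P:=g_3+g_{12}=A+D$ and $Q:=g_1+g_{23}=B+C$ satisfy
\begin{equation}\label{eq:PQ}
|P-Q|\le1,\qquad\min(P,Q)=A+C.
\end{equation}

\smallskip
\emph{Step 2: the cheapest extensions.} In the notation of \eqref{eq:phi}, the hexagon contributes to $E_x$ and to $E_y$ the amounts
\begin{align*}
e&=p\,(g_1-g_2)+z\,(g_{12}-g_{23})+q\,(g_2-g_3),\\
e'&=(p+z-m)(g_{13}-g_{23})+m\,(g_1-g_3)+(q+z-m)(g_{12}-g_{13}).
\end{align*}
Let $h$ be the least among the cheapest monotone extensions of $g$ to $\T$, and define $h'$ on $\T'$ in the same way. The coefficient of $g_2$ in $e$ is $q-p$, and that of $g_{13}$ in $e'$ is $p-q$. So the values $(g_2,g_{13})$ chosen by $h$ and $h'$ are $(A,D)$ if $p<q$, they are $(B,C)$ if $p>q$, and they are $(A,C)$ if $p=q$. Their sum $Z=g_2+g_{13}$ equals $P$, $Q$ and $\min(P,Q)$, respectively. Using \eqref{eq:PQ} for the second line, we obtain
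\begin{gather}
e-e'=(p-m)(Q-Z)+(q-m)(Z-P)=0,\label{eq:cost}\\
\min(p+P,\,q+Q)=m+Z.\label{eq:min}
\end{gather}
The vectors $x+\partial h$ and $y+\partial h'$ agree outside the hexagon. Inside it their entries are
\[
\begin{array}{c|l|l}
&x+\partial h&y+\partial h'\\\hline
{[s_1,s_2]}&p+g_\emptyset+g_{12}-g_1-g_2&p+z-m+g_3+g_{123}-g_{13}-g_{23}\\
{[s_1,s_3]}&z+g_2+g_{123}-g_{12}-g_{23}&m+g_\emptyset+g_{13}-g_1-g_3\\
{[s_2,s_3]}&q+g_\emptyset+g_{23}-g_2-g_3&q+z-m+g_1+g_{123}-g_{12}-g_{13}.
\end{array}
\]
The first two entries have the same sum in both columns, and so do the last two. With $K=g_\emptyset-g_1-g_2-g_3$, the outer entries of $x+\partial h$ are $p+P+K$ and $q+Q+K$. By \eqref{eq:min} their minimum is $m+Z+K$, the middle entry of $y+\partial h'$. Together with \eqref{eq:cost} this shows
\begin{equation}\label{eq:local}
E_x(h)=E_y(h'),\qquad\phi(x+\partial h)=y+\partial h'.
\end{equation}

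\smallskip
\emph{Step 3: conclusion.} By Lemma \ref{lem:least}, both $E_x$ and $E_y$ attain their minima at monotone functions. Since \eqref{eq:local} holds for every extendable $g$, the two minima are equal, and the monotone minimizers on $\T$ and on $\T'$ have the same set of restrictions to the common vertices. Both $h^x$ and $h^y$ restrict to the least element $g$ of this set, and each is the least among the cheapest monotone extensions of $g$. So \eqref{eq:local} applies with $h=h^x$ and $h'=h^y$.
\end{proof}

\subsection{The formula and the Reineke vectors}\label{sec:formula}

\begin{thm}[Crossing Formula]\label{thm:main}
Let $\ii$ be a reduced word, $\T=\T_\ii$ and $x\in\N^\T$. The set of $\gamma\in\Gamma_a$ which maximize $(\sv\gamma)(x)$ has a $\preceq$-greatest element $\gamma^x$. It belongs to $\R_a$, and
\[
f_ax-x=\rv\gamma^x,\qquad\varepsilon_a(x)=\max_{\gamma\in\Gamma_a}(\sv\gamma)(x)=\max_{\gamma\in\R_a}(\sv\gamma)(x).
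\]
\end{thm}

\begin{proof}
Let $\gamma^x$ be the crossing with height function $h^x$. By Lemmas \ref{lem:dict} and \ref{lem:least}, it is the $\preceq$-greatest maximizer and lies in $\R_a$. By Lemma \ref{lem:dict} the remaining assertions read
\begin{equation}\label{eq:main}
f_ax=x+\partial h^x,\qquad\varepsilon_a(x)=|x|_a-E_x(h^x)\qquad\text{for all }x\in\N^\T.
\end{equation}
By Lemma \ref{lem:flip}, rule (C2) and the invariance of $|x|_a$, statement \eqref{eq:main} holds on one side of a flip if and only if it holds on the other. So we may assume that $i_1=a$. Then the tile $T_1=[a,a+1]$ contains both boundary edges at $[a]$. As there are no oriented cycles, the only crossing $\gamma$ consists of this tile. Its vector $\rv\gamma$ is the unit vector at $[a,a+1]$, and $(\sv\gamma)(x)=x_{[a,a+1]}$. The assertion is now rule (C1).
\end{proof}

It remains to see that every Reineke crossing occurs. We use the same Lusztig datum as \cite[Proposition 2.14]{GKS}.

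\begin{prop}\label{prop:occurs}
Let $\gamma\in\R_a$ and define $x\in\N^\T$ by $x_T=\max(0,-(\rv\gamma)_T)$. Then $\gamma^x=\gamma$.
\end{prop}

\begin{proof}
The function $h=h^\gamma$ is monotone, and $(\rv\gamma)_T=(h_o-h_\ell)-(h_r-h_u)$. So $x_T>0$ if and only if $h_o=h_\ell$ and $h_r>h_u$. At such a tile $h_r=h_u+1\ge h_\ell\ge h_r$. Hence $E_x(h)=0$, and therefore $g:=h^x$ satisfies $g\le h$ and $E_x(g)=0$.

Suppose that $g\ne h$, and let $\B_k$ be the first border on which they differ. Then $k\ge1$. At the tile $T=T_k$ the two functions agree at $u$, $\ell$ and $o$, so
\[
h_u\le g_r<h_r\le h_\ell\le h_o\le g_r+1.
\]
This forces $h_o=h_\ell$ and $h_r>h_u$, that is, $x_T>0$. It also gives $g_\ell-g_r=1$, which contradicts $E_x(g)=0$.
\end{proof}

\begin{thm}\label{thm:vectors}
A crossing $\gamma\in\Gamma_a$ satisfies $\rv\gamma=f_ax-x$ for some $x\in\N^\T$ if and only if $\gamma\in\R_a$. The set of Reineke vectors is
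\[
\{f_ax-x\mid x\in\N^\T\}=\{\rv\gamma\mid\gamma\in\R_a\}.
\]
\end{thm}

\begin{proof}
A crossing is determined by the tiles at which it turns, so $\gamma\mapsto\rv\gamma$ is injective. Both claims now follow from Theorem \ref{thm:main} and Proposition \ref{prop:occurs}.
\end{proof}

\begin{rem}\label{rem:trails}
The increments of a height function along $\B_k$ form a weight of $\bigwedge^a\mathbb{C}^n$. In this way monotone height functions correspond to the $\ii$-trails from $\sigma_a\omega_a$ to $w_0\omega_a$ of Berenstein and Zelevinsky, where $\omega_a$ is the fundamental weight. Under this correspondence the equality $\varepsilon_a(x)=\max_{\gamma\in\R_a}(\sv\gamma)(x)$ becomes the type $A$ case of \cite[Theorem 3.8]{BZ}. That theorem concerns the value of the optimum. To obtain $f_a$ one also has to follow an optimizer through the flips, which is what the second identity of Lemma \ref{lem:flip} does. The map $\partial$ is the tropical Chamber Ansatz of \cite{BFZ}, and describing $f_a$ by a change of a function on the vertices is the point of view of \cite{Kam}.
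\end{rem}

\end{document}
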